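# Outage Exponents for Multi-Cell Cooperation via a Single Truncation Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**—Multi-cell cooperation (MCC) removes the interference within a cluster of base stations (BSs) but not the interference between clusters. For Poisson distributed BSs in hexagonal clusters of expected size $\ell$, Huang and Andrews bounded the rate at which outage probability decays with $\ell$. Their proof splits the plane into rings and invokes large-deviation theorems for heavy-tailed sums. This paper gives a short, direct proof of all four of their theorems. Outage probability is bounded from above by capping the power received from each BS and applying Markov's inequality, and from below by placing one strong BS in a disk. Only the basic formulas for Poisson processes are used, and all path-loss exponents $\alpha>2$ are treated together. The two bounds match. For a cluster-center mobile, outage probability is $e^{-(c_1+o(1))\ell}$ with sparse scattering and $\Theta(\ell^{1-\alpha\nu/2})$ with rich scattering, where $c_1$ is explicit and $\nu$ is the minimum diversity order. For a typical mobile, it is $\Theta(\ell^{-1/2})$ in both environments.

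## I. Introduction

Enlarging a cluster of cooperating BSs pushes the remaining interferers away from most of its mobiles. The resulting gain in coverage was quantified by Huang and Andrews [1] for a Poisson network with zero-forcing beamforming and channel inversion. The difficulty is that channel inversion makes transmission powers heavy tailed. The interference then has no exponential moment, so the Chernoff bound cannot be applied to it directly. This paper shows that one truncation, applied to the *received* powers, removes the difficulty in every case considered in [1].

### A. Analyzing Outage for Multi-Cell Cooperation

In [1], the region outside a cluster is divided into hexagonal rings, following the approach of Ganesh and Torrisi [3]. Each ring contributes a compound Poisson variable, whose tail is obtained from a theorem of Mikosch and Nagaev [4]. For sparse scattering that theorem requires $\alpha>4$, and a separate comparison argument gives a weaker result for $2<\alpha\le4$. The rings are then recombined, using the contraction principle for sparse scattering and a theorem of Cline [5] for rich scattering. A typical mobile requires a further three-term decomposition with a tuned cutoff.

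The closest other work is the earlier conference paper [2] of the same authors. It compares the interference with the shot noise generated outside a disk, as is done here. Its Theorem 1, specialized to no frequency reuse, already states the exponent $c_1\ell$. However, the key tail estimate [2, Corollary 1] is not proved there, and the reader is referred to the procedure of [3, Theorem 12]. The later paper [1] states only the weaker bounds listed below.

The ingredients of the present proof are classical. Truncation followed by an exponential Markov inequality is the method of Fuk and Nagaev [6]. It has been applied to weighted sums of stretched-exponential variables in [7], [8] and, with non-sharp constants, in [9, Appendix B.3]. It is used for Lévy processes in [10]. Bounding outage probability from below by a dominant interferer is also standard [11]. What is added here is a choice of parameters for which the Poisson computation takes a few lines and loses nothing in the exponent, together with a one-step reduction for the typical mobile. No result from [1]–[11] is used in the proofs.

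### B. Summary of Contributions and Organization

Let $P_{\rm out}^{cc}$ and $P_{\rm out}$ be the outage probabilities of a cluster-center mobile and a typical mobile. Their *outage-probability exponents* (OPEs) are
$$\varphi^{cc}(\ell)=-\log P^{cc}_{\rm out},\qquad \varphi(\ell)=-\log P_{\rm out}.$$
The following results are proved as $\ell\to\infty$. The theorems are numbered as in [1].

1. For sparse scattering, [1, Theorem 1] states that
$$c_1\ell\preceq\varphi^{cc}\preceq\tfrac43c_1\ell\quad(\alpha>4),\qquad c_2\ell^{\alpha/4}\preceq\varphi^{cc}\preceq\tfrac43c_1\ell\quad(2<\alpha\le4),$$
where the constant $c_2$ equals $c_1$ at $\alpha=4$. It is shown here that $\varphi^{cc}\sim c_1\ell$ for all $\alpha>2$.

2. For rich scattering, [1, Theorem 3] states that
$$\left(\tfrac{\alpha\nu}2-1\right)\log\ell\preceq\varphi^{cc}\preceq\tfrac{\alpha\nu}2\log\ell.$$
It is shown here that $\varphi^{cc}\sim(\frac{\alpha\nu}2-1)\log\ell$.

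3. For either type of scattering, [1, Theorems 2 and 4] state that
$$\tfrac12\left(1-\tfrac2\alpha\right)\log\ell\preceq\varphi\preceq\tfrac12\log\ell.$$
It is shown here that $\varphi\sim\frac12\log\ell$.

Section II specifies the model. Sections III and IV treat sparse and rich scattering, and Section V concludes. The two lemmas are proved in the appendices.

### C. Notation

The relations $f\sim g$, $f\preceq g$ and $f\succeq g$ mean $f/g\to1$, $\limsup f/g\le1$ and $\liminf f/g\ge1$, respectively. Constants in $O(\cdot)$ and $\Theta(\cdot)$ may depend on the model parameters but not on the cluster size. The open disk with center $X$ and radius $r$ is $\mathcal O(X,r)$, and $\bar{\mathcal X}$ is the complement of a set $\mathcal X\subset\mathbb R^2$.

## II. Network Model

The model is the one analyzed in [1].

### A. Network Architecture

The BSs form a Poisson point process (PPP) $\Phi$ of density $\lambda$. The cluster under study occupies a regular hexagon $\mathcal C$ centered at the origin with inradius $\rho$, so that $\ell=2\sqrt3\lambda\rho^2$. The limit $\ell\to\infty$ is taken with $\lambda$ fixed. The distance $L$ from a BS to its own mobile satisfies
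$$\Pr(L>x)=e^{-\pi\lambda x^2},\qquad x\ge0.\tag{1}$$

A mobile at $U$ is interfered with by the BSs in its *interference zone* $\Lambda$. Two mobiles are considered.

- The *cluster-center mobile* has $U=0$ and $\Lambda=\bar{\mathcal C}$.
- The *typical mobile* $U=U^*$ is served by a BS $Y^*$ that is uniform in $\mathcal C$. The distance $L^*=|U^*-Y^*|$ follows (1) and is independent of $Y^*$. No BS is closer to $U^*$ than $Y^*$, so $\Lambda=\bar{\mathcal C}\cap\bar{\mathcal O}(U^*,L^*)$. Given $(Y^*,U^*)$, the interferers form a PPP of density $\lambda$ on $\Lambda$.

The distance $D$ from $Y^*$ to the boundary of $\mathcal C$ satisfies
$$\Pr(D\le x)=1-(1-x/\rho)^2,\qquad0\le x\le\rho.\tag{2}$$

### B. Multi-Cell Transmission

Let BS $Y$ have link length $L_Y$, beam gain $W_Y$ toward its own mobile, and beam gain $G_Y$ toward $U$. It transmits with power $\omega L_Y^\alpha/W_Y$, so that its mobile receives the fixed power $\omega$. The mobile at $U$ is in outage if its signal-to-interference ratio is below $\theta>0$, that is, if
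$$\sum_{Y\in\Phi\cap\Lambda}V_Y|Y-U|^{-\alpha}>1,\qquad V_Y=\frac{\theta L_Y^\alpha G_Y}{W_Y}.\tag{3}$$

**Assumption 1 (Independent marks).** The triples $(L_Y,W_Y,G_Y)$ are i.i.d. copies of a triple $(L,W,G)$ whose law does not depend on $\ell$. They are independent of the interferer locations and of $(Y^*,U^*)$. Moreover, $L$ is independent of $(W,G)$.

This is the modeling convention of [1], where it underlies the compound Poisson variables of Section III-A and the tail computations of Appendices A and G. Neither paper accounts for the dependence among link lengths in an exact Voronoi tessellation. Write $V=\theta L^\alpha G/W$ and $\bar F(v)=\Pr(V>v)$.

### C. Channel Models

#### 1) Sparse Scattering

**Assumption 2.** The gains satisfy $W\in[\delta,\delta']$ and $G\in[0,\gamma]$ with $\delta,\gamma>0$, and the support of $W/G$ has left endpoint $\delta/\gamma$ (as in [1, Appendix A]).

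Define $A=(W/(\theta G))^{2/\alpha}$, with $A=\infty$ if $G=0$, and
$$a=\left(\frac{\delta}{\theta\gamma}\right)^{2/\alpha},\qquad c_1=\frac{\pi a}{2\sqrt3},\qquad\text{so that}\quad\pi\lambda a\rho^2=c_1\ell.$$
Then $A\ge a$, and $q_\epsilon=\Pr(A\le a+\epsilon)$ is positive for each $\epsilon>0$. Since $V>v$ is equivalent to $L^2>Av^{2/\alpha}$, (1) gives
$$q_\epsilon\, e^{-\pi\lambda(a+\epsilon)v^{2/\alpha}}\le\bar F(v)\le e^{-\pi\lambda av^{2/\alpha}},\qquad v>0.\tag{4}$$

#### 2) Rich Scattering

**Assumption 3.** The gain $G$ is a unit-mean exponential variable independent of $W$. Given the diversity order $N$, the gain $W$ is a sum of $N$ independent unit-mean exponential variables. The smallest value of the integer $N$ is $\nu>1$. Thus $\nu\ge2$ and $\Pr(N=\nu)>0$.

These are the gains of zero-forcing under i.i.d. Rayleigh fading [12]. Indeed, $W$ is the squared norm of a standard complex Gaussian vector projected onto an independent $N$-dimensional subspace. The gain $G$ is the squared modulus of the component of another, independent such vector along the unit beam.

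Averaging first over $G$ and then over $W$ gives
$$\bar F(v)=\mathsf E\left[e^{-vW/(\theta L^\alpha)}\right]=\mathsf E\left[\left(1+\frac v{\theta L^\alpha}\right)^{-N}\right].$$
Restricting to $\{N=\nu,\ L>1\}$ for a lower bound, and using $N\ge\nu$ for an upper bound,
$$\Pr(N=\nu)\,e^{-\pi\lambda}(1+v/\theta)^{-\nu}\le\bar F(v)\le\theta^\nu\,\mathsf E[L^{\alpha\nu}]\,v^{-\nu}.\tag{5}$$
In particular, $\mathsf E[V]<\infty$.

## III. OPE with Sparse Scattering

The two lemmas in this section hold for any distribution of $V$. They are used again in Section IV.

### A. OPE for Cluster-Center Mobiles

#### 1) Asymptotic Lower Bound on the OPE

For $r,x>0$, define
$$p(r)=\Pr\Bigg(\sum_{Y\in\Phi,\ |Y|\ge r}V_Y|Y|^{-\alpha}>1\Bigg),\qquad\mu_r(x)=\lambda\int_{|y|\ge r}\bar F(x|y|^\alpha)\,dy.$$
Thus $\mu_r(x)$ is the expected number of terms of the sum that exceed $x$. Adding interferers can only increase the sum in (3). Hence a mobile at distance at least $r$ from its interference zone has outage probability at most $p(r)$. In particular, $P^{cc}_{\rm out}\le p(\rho)$.

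Capping every term at a level $b$ gives the following bound, proved in Appendix A.

**Lemma 1.** For all $r,b,s>0$,
$$p(r)\le\mu_r(b)+\exp\left(-s+s\int_0^be^{sx}\mu_r(x)\,dx\right).$$

Choose $b=1$ and $s=\pi\lambda ar^2$. By (4),
$$\mu_r(x)\le\int_r^\infty e^{-\pi\lambda ax^{2/\alpha}t^2}\,2\pi\lambda t\,dt=\frac{e^{-sx^{2/\alpha}}}{a\,x^{2/\alpha}}.$$
Therefore $\mu_r(1)\le e^{-s}/a$, and
$$\int_0^1e^{sx}\mu_r(x)\,dx\le\frac1a\int_0^1x^{-2/\alpha}\,e^{-s(x^{2/\alpha}-x)}\,dx\longrightarrow0,\qquad r\to\infty.\tag{6}$$
The limit holds by dominated convergence: since $\alpha>2$, the function $x^{-2/\alpha}$ is integrable on $(0,1)$, and $x^{2/\alpha}>x$ there. Lemma 1 now yields
$$p(r)\le e^{-(1-o(1))\pi\lambda ar^2},\qquad r\to\infty.\tag{7}$$
Setting $r=\rho$ gives $\varphi^{cc}(\ell)\succeq c_1\ell$.

#### 2) Asymptotic Upper Bound on the OPE

The opposite bound needs only one strong interferer. The next lemma is proved in Appendix B.

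**Lemma 2.** Fix $U$ and $\Lambda$. If $\Lambda$ contains a disk of radius $h$ whose points are all within distance $R$ of $U$, then the outage probability is at least $1-\exp(-\pi\lambda h^2\bar F(R^\alpha))$.

Take a disk of radius $h$ that touches $\mathcal C$ from outside at the midpoint of an edge. Lemma 2 gives
$$P^{cc}_{\rm out}\ge1-\exp\left(-\pi\lambda h^2\bar F\big((\rho+2h)^\alpha\big)\right).\tag{8}$$
Let $h=1$. Using (4) and $1-e^{-z}\sim z$ as $z\to0$,
$$\varphi^{cc}(\ell)\le\pi\lambda(a+\epsilon)(\rho+2)^2+O(1)$$
for each fixed $\epsilon>0$. Hence $\varphi^{cc}(\ell)\preceq c_1\ell$.

#### 3) Main Result and Remarks

The two bounds coincide, which proves the main theorem.

**Theorem 1.** With sparse scattering and any $\alpha>2$,
$$\boxed{\ \varphi^{cc}(\ell)\sim c_1\ell,\qquad c_1=\frac\pi{2\sqrt3}\left(\frac\delta{\theta\gamma}\right)^{2/\alpha}.\ }$$

Three remarks relate this to [1].

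1. Theorem 1 contains both parts of [1, Theorem 1]. The upper bound and the case $\alpha>4$ are immediate. For $\alpha=4$ one has $c_2=c_1$, and for $\alpha<4$ one has $\ell^{\alpha/4}=o(\ell)$.

2. The OPE has no transition at $\alpha=4$. That threshold comes from the theorem in [4], which determines tail probabilities up to a factor $1+o(1)$. The OPE needs only their logarithms, for which (6) suffices.

3. The factor $4/3$ in [1] is the squared ratio of the circumradius of $\mathcal C$ to its inradius. It disappears when the dominant interferer is placed at the midpoint of an edge.

### B. OPE for Typical Mobiles

#### 1) Asymptotic Lower Bound on the OPE

Every $Y\in\Lambda$ satisfies $|Y-U^*|\ge L^*$. By the triangle inequality, it also satisfies $|Y-U^*|\ge D-L^*$. Both inequalities appear in [1]. Adding them eliminates $L^*$ and gives $|Y-U^*|\ge D/2$. By (2), the density of $D$ is at most $2/\rho$. Conditioning on $(Y^*,U^*)$ therefore yields
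$$P_{\rm out}\le\mathsf E[p(D/2)]\le\frac4\rho\int_0^\infty p(r)\,dr.\tag{9}$$
The integral is finite by (7) and $p\le1$.

#### 2) Asymptotic Upper Bound on the OPE

Let $\rho\ge1$. By (1) and (2), the event $\{D\le1,\ L^*\le1\}$ has probability at least $(1-e^{-\pi\lambda})/\rho$. On this event, let $\mathbf n$ be the outward unit normal of an edge nearest to $Y^*$. The disk $\mathcal O(Y^*+4\mathbf n,1)$ lies beyond the line through that edge, and its points are at distance between $2$ and $6$ from $U^*$. It is therefore contained in $\Lambda$, and Lemma 2 gives
$$P_{\rm out}\ge\frac1\rho\left(1-e^{-\pi\lambda}\right)\left(1-e^{-\pi\lambda\bar F(6^\alpha)}\right).\tag{10}$$
Here $\bar F(6^\alpha)>0$ by (4).

#### 3) Main Result and Remarks

By (9) and (10), $P_{\rm out}=\Theta(1/\rho)=\Theta(\ell^{-1/2})$. This proves the following theorem.

**Theorem 2.** With sparse scattering and any $\alpha>2$,
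$$\boxed{\ \varphi(\ell)=\tfrac12\log\ell+O(1).\ }$$

Two points are worth noting.

1. Theorem 2 implies [1, Theorem 2]. It also confirms the heuristic in the third remark following that theorem, that outage probability is of the order of the fraction of cluster-edge mobiles.

2. Inequalities (9) and (10) hold for any distribution of $V$. The channel model enters only through the integrability of $p$ and the positivity of $\bar F$.

## IV. OPE with Rich Scattering

The same two lemmas are now applied with (5) in place of (4).

### A. OPE for Cluster-Center Mobiles

#### 1) Asymptotic Lower Bound on the OPE

For fixed $b>0$, (5) gives $\mu_r(b)=O(r^{2-\alpha\nu})$. By Tonelli's theorem,
$$\int_0^\infty\mu_r(x)\,dx=\lambda\,\mathsf E[V]\int_{|y|\ge r}|y|^{-\alpha}\,dy=O(r^{2-\alpha}).$$
For $r>1$, choose $b=\frac{\alpha-2}{2\alpha\nu}$ and $s=\alpha\nu\log r$. Then $e^{-s}=r^{-\alpha\nu}$ and $e^{sb}=r^{\alpha/2-1}$, so that
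$$s\int_0^be^{sx}\mu_r(x)\,dx=O\left(r^{1-\alpha/2}\log r\right)\longrightarrow0.$$
Lemma 1 yields
$$p(r)=O(r^{2-\alpha\nu}),\qquad r\to\infty,\tag{11}$$
and hence $P^{cc}_{\rm out}=O(\rho^{2-\alpha\nu})$.

#### 2) Asymptotic Upper Bound on the OPE

Let $h=\rho$ in (8). By (5), $\rho^2\bar F((3\rho)^\alpha)=\Theta(\rho^{2-\alpha\nu})$, which tends to zero. Thus $P^{cc}_{\rm out}$ is at least a positive constant times $\rho^{2-\alpha\nu}$ for large $\rho$.

#### 3) Main Result and Remarks

Since $\rho^2$ is proportional to $\ell$, the two bounds prove the following theorem.

**Theorem 3.** With rich scattering and any $\alpha>2$,
$$\boxed{\ \varphi^{cc}(\ell)=\left(\tfrac12\alpha\nu-1\right)\log\ell+O(1).\ }$$

This implies [1, Theorem 3] and shows that its lower bound is exact. The term $-1$ reflects the area, of order $\ell$, in which the dominant interferer may lie.

### B. OPE for Typical Mobiles

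Since $\alpha>2$ and $\nu\ge2$, the exponent in (11) is less than $-2$, so $p$ is integrable. By (5), $\bar F(6^\alpha)>0$. Hence (9) and (10) again give $P_{\rm out}=\Theta(1/\rho)$. This proves the last theorem, which implies [1, Theorem 4].

**Theorem 4.** With rich scattering and any $\alpha>2$,
$$\boxed{\ \varphi(\ell)=\tfrac12\log\ell+O(1).\ }$$

## V. Concluding Remarks

The four coverage theorems of [1] were derived, with exact exponents, from one truncation bound and one dominant-interferer bound. The Poisson exponential formula sums over the whole interference zone at once, so no rings have to be analyzed and recombined. The typical mobile requires no new tail estimate, only the integral of the bound used for the cluster center.

Both lemmas rely on Assumption 1. Finding the exponents when link lengths are taken from the actual Voronoi cells is a separate problem, since one large empty region can then raise the powers of many BSs together.

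## Appendix A: Proof of Lemma 1

An independently marked PPP is a PPP on the product of the plane and the mark space [13, Sec. 5.2]. Campbell's formula [13, Sec. 3.2] then states that, for measurable $f\ge0$,
$$\mathsf E\exp\Bigg(\sum_{Y\in\Phi}f(Y,V_Y)\Bigg)=\exp\left(\lambda\int_{\mathbb R^2}\mathsf E\left[e^{f(y,V)}-1\right]dy\right),$$
where both sides may be infinite.

Let $S_b=\sum_{Y\in\Phi,\,|Y|\ge r}\min(V_Y|Y|^{-\alpha},b)$. This equals the sum defining $p(r)$ unless some term of that sum exceeds $b$, which has probability at most $\mu_r(b)$. By Markov's inequality,
$$p(r)\le\mu_r(b)+\Pr(S_b>1)\le\mu_r(b)+e^{-s}\,\mathsf E\left[e^{sS_b}\right].$$
For $z\ge0$, one has $e^{s\min(z,b)}-1=s\int_0^be^{sx}\mathbf 1\{z>x\}\,dx$. Campbell's formula and Tonelli's theorem therefore give
$$\mathsf E\left[e^{sS_b}\right]=\exp\left(s\int_0^be^{sx}\mu_r(x)\,dx\right).\qquad\blacksquare$$

## Appendix B: Proof of Lemma 2

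The number of BSs in the disk with $V_Y>R^\alpha$ is Poisson with mean $\pi\lambda h^2\bar F(R^\alpha)$. Each of them contributes more than $1$ to the sum in (3). Outage therefore occurs whenever this number is nonzero. $\blacksquare$

## References

[1] K. Huang and J. G. Andrews, "An analytical framework for multicell cooperation via stochastic geometry and large deviations," *IEEE Trans. Inf. Theory*, vol. 59, no. 4, pp. 2501–2516, 2013. arXiv:1204.3167.

[2] K. Huang and J. G. Andrews, "A stochastic-geometry approach to coverage in cellular networks with multi-cell cooperation," in *Proc. IEEE Globecom*, 2011. arXiv:1103.4223.

[3] A. J. Ganesh and G. L. Torrisi, "Large deviations of the interference in a wireless communication model," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

[4] T. Mikosch and A. V. Nagaev, "Large deviations of heavy-tailed sums with applications in insurance," *Extremes*, vol. 1, 1998.

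[5] D. B. H. Cline, "Infinite series of random variables with regularly varying tails," technical report, Univ. of British Columbia, 1983.

[6] D. Kh. Fuk and S. V. Nagaev, "Probability inequalities for sums of independent random variables," *Theory Probab. Appl.*, vol. 16, no. 4, 1971.

[7] N. Gantert, K. Ramanan, and F. Rembart, "Large deviations for weighted sums of stretched exponential random variables," arXiv:1401.4577, 2014.

[8] F. Aurzada, "Large deviations for infinite weighted sums of stretched exponential random variables," arXiv:1907.07386, 2019.

[9] E. Avérous and R. Mahfouf, "The near-critical random bond FK-percolation model," arXiv:2509.08938, 2025.

[10] C. Houdré and P. Marchal, "Median, concentration and fluctuations for Lévy processes," arXiv:math/0607022, 2006.

[11] S. Weber and J. G. Andrews, "Transmission capacity of wireless networks," arXiv:1201.0662, 2012.

[12] N. Jindal, J. G. Andrews, and S. Weber, "Multi-antenna communication in ad hoc networks: Achieving MIMO gains with SIMO transmission," *IEEE Trans. Commun.*, vol. 59, no. 2, 2011.

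[13] J. F. C. Kingman, *Poisson Processes*. Oxford Univ. Press, 1993.
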